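\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[font={small,it}]{caption}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ts}{t^*}
\renewcommand{\emptyset}{\varnothing}

\title{Time Is Money:\\ A Short Proof for Flow Time Scheduling with Online Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that jobs arrive online at a single machine, and that the scheduler learns the size of a job only up to a factor $\mu$, possibly as late as when just an $\eps$-fraction of the job is left. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai recently proved that their algorithm Balanced MLF, which knows neither parameter, has the optimal competitive ratio $O(\mu/\eps)$ for total flow time. Their proof fits a dual solution to a knapsack-cover LP of a modified instance.

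We give a short and elementary proof of this theorem for the same algorithm. We put a nondecreasing price on time, and compare what the algorithm and the optimum pay for their work. The proof needs no LP, leaves the instance unchanged, and lowers the bound from $1068\mu/\eps$ to $64\mu/\eps$.
\end{abstract}

\section{Introduction}

We study preemptive online scheduling on one machine, with total flow time as the objective. If sizes are known on arrival, then running the job with the shortest remaining time is optimal~\cite{Sch68}. If they are known only on completion, then no algorithm has a constant competitive ratio~\cite{MPT94}. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai~\cite{Late} introduced a model between these extremes, in which information is both inexact and late. In their \emph{$(\eps,\mu_1,\mu_2)$-online estimate model}, a job of size $p_j$ reveals an estimate $\hat p_j\in[p_j/\mu_2,\mu_1p_j]$ no later than when a $(1-\eps)$-fraction of it is done. They designed a variant of the multilevel feedback algorithm, called \emph{Balanced MLF}, and their main theorem~\cite[Theorem~1.2]{Late} says that it is $O(\mu_1\mu_2/\eps)$-competitive. We give a new proof of this theorem.

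\begin{theorem}[Online Estimates]\label{thm:main}
For all $\mu_1,\mu_2\ge1$ and $\eps\in(0,1]$, Balanced MLF is $(64\mu_1\mu_2/\eps)$-competitive for total flow time in the $(\eps,\mu_1,\mu_2)$-online estimate model. The algorithm is deterministic and uses none of $\eps,\mu_1,\mu_2$.
\end{theorem}

This is optimal up to the constant, by a lower bound~\cite[Theorem~1.3]{Late} that we neither use nor reprove. As observed in~\cite{Late}, the theorem covers the \emph{$\eps$-signaling model}, where a job only emits a signal at some elapsed time in $[\eps p_j,(1-\eps)p_j]$. That elapsed time is an estimate with $\mu_1=1$ and $\mu_2=1/\eps$, so the ratio is at most $64/\eps^2$.

\subsection{Technical Overview}

Let $\rho:=\mu_1\mu_2/\eps$. Balanced MLF gives each job a \emph{class}, which can grow as the job is run. A job is \emph{fresh} if it has not been run in its present class. Jobs receive at most $\mu_22^k$ units of work in classes up to $k$, while a fresh job of class $k$ still needs $\Omega(\eps2^k/\mu_1)$ units. The algorithm keeps roughly a quarter or more of its jobs fresh. So we fix a time $\ts$, let $O$ be the set of jobs that the optimum has not finished, and aim to bound the number of fresh jobs by a constant times $\rho|O|$.

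\medskip\noindent\textbf{The Original Proof.}
The analysis in~\cite{Late} replaces sizes and classes by ``effective'' ones and writes the knapsack-cover LP of~\cite{BP14} for the result. It prunes the fresh jobs, proves a strong and a weak excess lemma, and divides the classes into light and heavy ones. It then checks dual feasibility for the two kinds separately, bucketing the light classes by cardinality. We need none of these steps.

\medskip\noindent\textbf{Our Approach: Prices on Time.}
Call a time step \emph{greedy} if the algorithm runs a job of smallest class, and imagine first that all steps are greedy. Give each step the price $2^{-k}$, where $k$ is the largest class run from that step until $\ts$. Prices never fall, so the cheapest time to work on a job is its release. A greedy algorithm always gets this cheapest price. Hence the optimum can get ahead on the jobs outside $O$ only by what the algorithm spends on $O$, which is at most $\mu_2|O|$. Each fresh job outside $O$ puts the algorithm behind by $\Omega(\eps/\mu_1)$, and the bound follows.

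\medskip\noindent\textbf{Steps That Are Not Greedy.}
If the price rises after a non-greedy step, a waiting job may be run later at the higher price. We show that every step can be traced back to a greedy step such that at most two of the active jobs arrived in the gap between them (Lemma~\ref{lem:lookback}). We may raise the price at either end of this gap, and \emph{we let $O$ decide which}. If no job of $O$ arrives in the gap, we raise the price at its start and lose nothing. Otherwise we raise it at its end, and charge the two jobs to a job of $O$ that arrived in the gap.

\subsection{Related Work}

To our knowledge, the proof in~\cite{Late} is the only previous one for the full model. The case $\eps=1$ grew out of semi-clairvoyant scheduling~\cite{BLMP04}. For it, Azar, Leonardi, and Touitou~\cite{ALT21,ALT22} reached the ratio $O(\mu\log\mu)$, where $\mu=\mu_1\mu_2$, with their ZigZag algorithm. Gupta, Kumar, Panigrahi, and Wang~\cite{GKPW26} obtained $O(\mu)$, and introduced the balancing rule and the dual-fitting approach on which~\cite{Late} builds. For exact estimates, a different algorithm is $\lceil1/\eps\rceil$-competitive~\cite{Little}. Its analysis was simplified in~\cite{Simpler}, which does not treat distorted estimates.

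We reuse several ideas. The algorithm, the relation between classes and sizes (Lemma~\ref{lem:class}), and the reduction to counting fresh jobs come from~\cite{Late}, following~\cite{GKPW26}. Both papers, like earlier ones, look at the last time a large class was run. Lemma~\ref{lem:lookback} sharpens the counting behind Lemma~2.3 and the strong excess lemma of~\cite{Late}; its use of stack heights modulo $3$ was suggested by the alternating job types of ZigZag. Jobs that stay frozen until the target time appear in~\cite{Simpler}. Prices on time steps are familiar as duals of time-indexed LPs; see, e.g.,~\cite{AGK12}. Our contribution is the form of Lemma~\ref{lem:lookback}, the choice of prices depending on $O$, and the resulting direct count. The proof below relies on no outside result.

\subsection{Preliminaries and Notation}

As in~\cite{Late}, job $j$ has an integer release time $r_j\ge0$ and an integer size $p_j\ge1$. In \emph{step} $t$, which lasts from time $t$ to time $t+1$, a schedule runs at most one released job. Intervals such as $(a,b]$ denote sets of integers. Let $e_j(t)$ be the number of steps before $t$ in which the algorithm runs $j$.

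\begin{defn}[Online Estimate Model~\cite{Late}]
Each job $j$ has an adversarial integer estimate $\hat p_j\in[p_j/\mu_2,\mu_1p_j]$ and integer threshold $q_j\in[0,(1-\eps)p_j]$. The algorithm sees releases and completions, and it learns $\hat p_j$ at the first time $t\ge r_j$ with $e_j(t)=q_j$.
\end{defn}

A job is \emph{active} if it is released and unfinished. Let $A(t)$ and $\OPT(t)$ be the sets of jobs active at time $t$ for the algorithm and for a fixed optimal schedule. The two total flow times are $\sum_t|A(t)|$ and $\sum_t|\OPT(t)|$, so it suffices to prove \emph{local competitiveness}: $|A(t)|\le64\rho\,|\OPT(t)|$ for all $t$.

\subsection{Paper Organization}

Section~\ref{sec:alg} recalls the algorithm and proves three properties of it. Section~\ref{sec:phases} divides time into phases. Section~\ref{sec:prices} prices the phases and proves Theorem~\ref{thm:main}.

\section{Balanced MLF}\label{sec:alg}

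The \emph{class} $k_j(t)$ of job $j$ at time $t$ is the least integer $k\ge0$ with $z_j(t)<2^k$, where
\[
z_j(t):=\begin{cases}
e_j(t)&\text{if } e_j(t)<q_j,\\
\max\{q_j,\hat p_j\}&\text{otherwise.}
\end{cases}
\]
A job's class never decreases, and it changes only when the job is run.

\paragraph{Algorithm.}
Each active job is either \emph{fresh} or \emph{ongoing}. The ongoing jobs are kept on a stack, and new jobs are fresh. After the releases at time $t$, step $t$ has two parts.
\begin{enumerate}
\item \emph{Balance.} Take a fresh job of smallest class, if there is one. Push it onto the stack if its class is smaller than that of every ongoing job and
\begin{equation}\label{eq:balance}
\#\{\text{ongoing jobs}\}\le3\cdot\#\{\text{fresh jobs}\}.
\end{equation}
\item \emph{Process.} Run the top job of the stack. If it finishes, pop it. If its class increases, pop it and make it fresh.
\end{enumerate}
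Condition~\eqref{eq:balance} says that at least a quarter of the active jobs are fresh, and classes strictly decrease from the bottom of the stack to the top. So this is the algorithm of~\cite[Section~2]{Late}. It never idles while a job is active.

Let $F(t)$ be the set of fresh jobs and $h(t)$ the height of the stack after balancing in step $t$. Thus $|A(t)|=|F(t)|+h(t)$. Let $k(t)$ be the class at time $t$ of the job run in step $t$.

\subsection{Properties of Balanced MLF}

The first lemma is the only place where we use the estimates.

\begin{lemma}[Classes and Sizes]\label{lem:class}\leavevmode
\begin{enumerate}[(a),nosep]
\item For every $k\ge0$, a job is run in at most $\mu_22^k$ steps while its class is at most $k$.
\item Every $j\in F(t)$ satisfies $p_j-e_j(t)\ge\frac{\eps}{2\mu_1}\,2^{k_j(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $j$ is run in step $t$ with class at most $k$, then $e_j(t)<2^k$ or $\hat p_j<2^k$. In the first case $e_j(t+1)\le2^k$, and in the second $e_j(t+1)\le p_j\le\mu_22^k$.

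(b) A fresh job has not been run since its release or its latest change of class. The class is constant once $e_j$ reaches $q_j$, so $e_j(t)\le q_j$ and $p_j-e_j(t)\ge\eps p_j$. Moreover, $2^{k_j(t)-1}\le\max\{1,z_j(t)\}\le\mu_1p_j$.
\end{proof}

Next, the fresh jobs left behind by a push stay fresh while the pushed job is on the stack. We count heights from $1$ at the bottom.

\begin{lemma}[Fresh Reserve]\label{lem:reserve}
Let job $j$ be at height $h$ of the stack in step $t$, and let $u\le t$ be the step of its latest push. Then $F(u)\subseteq F(t)$, all jobs of $F(u)$ have class at least $k_j(t)$, and $h\le3|F(u)|+4$. In particular, $|A(t)|\le4|F(t)|+4$.
\end{lemma}

\begin{proof}
When $j$ was pushed, it had the smallest class among the fresh jobs, and \eqref{eq:balance} read $h-1\le3(|F(u)|+1)$. Since then its class has not changed and only jobs of smaller class have been pushed, so the jobs of $F(u)$ are still fresh. For the last claim, take $j$ to be the top job.
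\end{proof}

A step $t$ with $A(t)\ne\emptyset$ is \emph{greedy} if $k_j(t)\ge k(t)$ for all $j\in A(t)$. The next lemma is all we need to know about the other steps.

\begin{lemma}[Look-Back Lemma]\label{lem:lookback}
For every step $t$ with $A(t)\neq\emptyset$ there is a greedy step $g\le t$ such that
\begin{enumerate}[(a),nosep]
\item every step in $(g,t]$ runs a job of class less than $k(g)$, and
\item at most two jobs of $A(t)$ were released after time $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:tight}
h(t)=3|F(t)|+1\qquad\text{in every non-greedy step } t.
\end{equation}
In such a step, some fresh job $x$ has a smaller class than the top job. No job was pushed, since a push makes the step greedy. So \eqref{eq:balance} failed, and $h(t)\ge3|F(t)|+1$. Conversely, Lemma~\ref{lem:reserve} for the top job gives $F(u)\subseteq F(t)\setminus\{x\}$, and hence $h(t)\le3(|F(t)|-1)+4$. This proves~\eqref{eq:tight}.

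If $t$ is greedy, take $g=t$. Otherwise let $f:=|F(t)|\ge1$, so that $h(t)=3f+1$ and $|A(t)|=4f+1$. Let $y$ be the job at height $3f$, just below the top. Let $u$ be the step of its latest push, and let $g\in[u,t)$ be the last step before $t$ in which $y$ was run. Since $h(g)=3f\not\equiv1\pmod3$, step $g$ is greedy by~\eqref{eq:tight}. Every step in $(g,t]$ runs a job above $y$ on the stack, which gives~(a).

Lemma~\ref{lem:reserve} for $y$ gives $F(u)\subseteq F(t)$ and $3f\le3|F(u)|+4$, so $|F(u)|\ge f-1$ by integrality. Together with the lowest $3f$ jobs of the stack, these are at least $4f-1$ jobs of $A(t)$ released by time $u\le g$. This gives~(b).
\end{proof}

\section{The Phases}\label{sec:phases}

Fix a time $\ts$ with $A(\ts)\ne\emptyset$. Shift time so that the algorithm's busy period containing step $\ts$ starts at $0$. From now on we consider only the steps in $[0,\ts]$ and the set $J$ of jobs released in $[0,\ts]$. Let $O:=J\cap\OPT(\ts)$. The algorithm spends all $\ts+1$ steps on $J$, while the optimum can do only $\ts$ units of work on $J$ by time $\ts$. Hence $|O|\ge1$.

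We walk backwards in time, starting from $t_0:=\ts$. Given $t_i$, let $g_i\le t_i$ be the greedy step provided by Lemma~\ref{lem:lookback}, and put $\kappa_i:=k(g_i)$. Then let
\[
t_{i+1}:=\text{the last step } t\in[0,\ts]\text{ with } k(t)>\kappa_i .
\]
If there is no such step, stop and set $\ell:=i$ and $g_{\ell+1}:=t_{\ell+1}:=-1$. See Figure~\ref{fig:phases}.

\begin{lemma}[Freezing]\label{lem:freeze}
The classes $\kappa_i$ increase with $i$, and $t_{i+1}<g_i$, so the walk stops. A job released by time $g_i$ is not run in $(g_i,\ts]$, and if it is active at time $\ts$, its class is then at least $\kappa_i$.
\end{lemma}

\begin{proof}
For $i\ge1$ we have $\kappa_{i-1}<k(t_i)\le\kappa_i$, and the steps after $t_i$ run classes at most $\kappa_{i-1}$. Together with Lemma~\ref{lem:lookback}(a), this shows for every $i\ge0$ that all steps in $(g_i,\ts]$ run classes less than $\kappa_i$. In particular, $t_{i+1}<g_i$. Since $g_i$ is greedy, every job of $A(g_i)$ has class at least $\kappa_i$ from time $g_i$ on, and so it is run in none of these steps.
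\end{proof}

\begin{defn}[Gaps and Phases]
\emph{Gap $i$} is the possibly empty interval $(g_i,t_i]$. It is \emph{marked} if $i=0$ or if a job of $O$ is released in it. Let
\[
c_i:=\begin{cases}t_i&\text{if gap $i$ is marked,}\\ g_i&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
X_i:=\{j\in A(c_i)\mid r_j>g_i\}.
\]
For $0\le i\le\ell$, \emph{phase $i$} is the interval $(c_{i+1},c_i]$.
\end{defn}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\fill[black!12] (1,0) rectangle (4,.6);
\fill[black!12] (8,0) rectangle (11,.6);
\draw[->,thick] (0,0)--(13.3,0);
\foreach \x/\lab in {1/{$g_{i+1}$},4/{$t_{i+1}$},8/{$g_i$},11/{$t_i$},12.6/{$\ts$}}
  {\draw (\x,.1)--(\x,-.1) node[below]{\lab};}
\node at (2.5,.3) {gap $i+1$};
\node at (6,.3) {classes at most $\kappa_i$};
\node at (9.5,.3) {gap $i$};
\end{tikzpicture}
\caption{Phase $i$ always contains $(t_{i+1},g_i]$. A marked gap joins the phase on its left, and an unmarked gap joins the phase on its right.}
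\label{fig:phases}
\end{figure}

The phases partition $[0,\ts]$, with phase $0$ last. The set $X_i$ holds the jobs that are not known to be frozen at the end of phase $i$. It is empty if gap $i$ is unmarked, and has at most two elements otherwise, by Lemma~\ref{lem:lookback}(b). The gaps are disjoint, so at most $|O|+1$ of them are marked. Therefore
\begin{equation}\label{eq:N}
N:=|O|+\sum_i|X_i|\le3|O|+2\le5|O|.
\end{equation}

\section{The Prices}\label{sec:prices}

Give every step $t$ of phase $i$ the \emph{price} $\pi(t):=2^{-\kappa_i}$. By Lemma~\ref{lem:freeze}, prices are nondecreasing in time. Call a step \emph{wasted} if the algorithm runs a job of $O$ or a job released before the current phase. Let $W$ be the total price of the wasted steps.

\subsection{Bounding the Waste}

\begin{lemma}[Little Waste]\label{lem:waste}
It holds that $W\le\mu_2N$.
\end{lemma}

\begin{proof}
Let $t$ be a wasted step of phase $i$, and let $j$ be the job it runs. If $r_j\le c_{i+1}$, then $j\in A(c_{i+1})$, and $r_j>g_{i+1}$ by Lemma~\ref{lem:freeze}. So either $j\in X_{i+1}$, or $j$ is a job of $O$ released in phase $i$. Over all phases, at most $N$ pairs $(i,j)$ arise in this way.

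We claim that $t>t_{i+1}$. This is clear if gap $i+1$ is marked, since then $c_{i+1}=t_{i+1}$. Otherwise $X_{i+1}=\emptyset$, so $j$ is a job of $O$ released after $c_{i+1}=g_{i+1}$. As the gap is unmarked, $t\ge r_j>t_{i+1}$.

By the definition of $t_{i+1}$, it follows that $k(t)\le\kappa_i$. By Lemma~\ref{lem:class}(a), each pair $(i,j)$ therefore accounts for at most $\mu_22^{\kappa_i}$ wasted steps, each of price $2^{-\kappa_i}$.
\end{proof}

The waste bounds how far the algorithm is behind on the jobs that the optimum has finished.

\begin{lemma}[Leftover Work]\label{lem:leftover}
It holds that $\sum_{j\in J\setminus O}\pi(r_j)\bigl(p_j-e_j(\ts+1)\bigr)\le W$.
\end{lemma}

\begin{proof}
The optimum runs each $j\in J\setminus O$ in $p_j$ steps of $[r_j,\ts]$, each of price at least $\pi(r_j)$. In a step that is not wasted, the algorithm runs some $j\in J\setminus O$ at price exactly $\pi(r_j)$. Hence
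\[
\sum_{j\in J\setminus O}\pi(r_j)\,p_j\;\le\;\sum_{t=0}^{\ts}\pi(t)\;\le\;W+\sum_{j\in J\setminus O}\pi(r_j)\,e_j(\ts+1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
At least $|F(\ts)|-N$ jobs of $F(\ts)$ lie neither in $O$ nor in any $X_i$. Let $j$ be such a job, released in phase $i$. It is active at time $c_i$ and is not in $X_i$, so $r_j\le g_i$. Lemma~\ref{lem:freeze} gives $k_j(\ts)\ge\kappa_i$. Since $j$ is fresh, it is not run in step $\ts$, and by Lemma~\ref{lem:class}(b) its term in Lemma~\ref{lem:leftover} is at least
\[
2^{-\kappa_i}\cdot\frac{\eps}{2\mu_1}\,2^{\kappa_i}=\frac{\eps}{2\mu_1}.
\]
All other terms are nonnegative, so Lemmas~\ref{lem:leftover} and~\ref{lem:waste} yield
\[
\frac{\eps}{2\mu_1}\bigl(|F(\ts)|-N\bigr)\le W\le\mu_2N .
\]
Thus $|F(\ts)|\le(2\rho+1)N\le15\rho|O|$, using \eqref{eq:N} and $\rho\ge1$. Finally, Lemma~\ref{lem:reserve} and $1\le|O|\le|\OPT(\ts)|$ give
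\[
|A(\ts)|\le4|F(\ts)|+4\le64\rho\,|\OPT(\ts)| .
\]
Summing over all times $\ts$ proves the theorem.
\end{proof}

\begin{remark}
The proof uses only Lemma~\ref{lem:class} and the fact that a class changes only upwards, when its job is run. It therefore applies to other models. For example, in the model of~\cite{LSSS26} a job is a sequence of at most $m$ operations, and the size of each is revealed when the job reaches it. For positive integer operation sizes, let $z_j(t)$ be the largest size revealed so far. A job then receives at most $m2^k$ units of work in classes up to $k$, and a fresh job of class $k$ has an untouched operation of size at least $2^{k-1}$. This is Lemma~\ref{lem:class} with $\eps=\mu_1=1$ and $\mu_2=m$. The resulting ratio is at most $64m$, whereas the bound in~\cite{LSSS26} is $O(m^2)$.
\end{remark}

\end{document}
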